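\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
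\DeclareMathOperator{\age}{age}

\begin{document}

\title[Decompositions and the Reid-Tai criterion]{Semiorthogonal Decompositions and the Reid-Tai Criterion for Deligne-Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XX$ be a smooth Deligne-Mumford stack over $\C$. The categorical minimal model program predicts that the derived category of $\XX$ has a nontrivial semiorthogonal decomposition whenever the coarse moduli space has a non-canonical singularity. We prove this in every dimension and for arbitrary stabilizer groups. More precisely, a twisted sector of age $a$, where $0<a<1$, gives an explicit decomposition with at least $\lceil 1/a\rceil$ components.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Indecomposability and minimal models}

According to Bondal-Orlov \cite{BO} and Kawamata \cite{Kaw-survey}, a step of the minimal model program should split off a semiorthogonal component of the derived category. A variety whose derived category is \emph{indecomposable}, i.e., has no nontrivial semiorthogonal decomposition, should therefore be minimal. This is recorded by Kawatani and Okawa in \cite[Conjecture 1.1]{KO}.

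\begin{conjecture}\label{conj:KO}
If $X$ is a smooth projective variety and $\DD(X)$ is indecomposable, then $K_X$ is nef.
\end{conjecture}

Wu and Zhang \cite{WZ} have proved this in dimensions three and four. The more general expectation that every inequality between canonical classes yields an embedding of derived categories is false \cite{ZZ}.

A smooth Deligne-Mumford stack $\XX$ can fail to be minimal in a second way, which has no counterpart for smooth varieties. Its coarse moduli space $X$ may have non-canonical singularities, and then $X$ can be uniruled even though $K_\XX$ is nef. This failure is measured by ages. If $g\in\Aut(x)$ acts on the tangent space $T_x\XX$ with eigenvalues $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_n}$, where $0\le\theta_j<1$, then
\[
  \age(g)=\theta_1+\dots+\theta_n.
\]
By the Reid-Tai criterion, non-canonical singularities come from elements of age less than one. Kawamata's program for pairs with quotient singularities \cite{Kaw-log,Kaw-survey} predicts that such an element always produces a semiorthogonal decomposition.

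This prediction has been confirmed for root stacks and for surfaces \cite{IU}, for quotients of $\C^n$ by abelian groups \cite{Kaw-toric} and of $\C^3$ by arbitrary finite groups \cite{Kaw-GL3}, and for cyclic groups acting by scalars on the normal bundle of the fixed locus \cite{KPS}. For a central element of a linear group it follows from variation of GIT \cite{BFK,HL}. Much finer decompositions are known for some reflection groups \cite{PV}. The usual method is to compare $\XX$ with a second smooth stack having smaller canonical class. For a general finite group no such stack is known, and to our knowledge the problem was open already for $[\C^n/G]$ with $n\ge4$.

Our first result settles it with no restriction on the dimension or on the stabilizers.

\begin{theorem}\label{thm:canonical}
Let $\XX$ be a connected, smooth, separated DM stack of finite type over $\C$, with coarse moduli space $\pi\colon\XX\to X$. If $\DD(\XX)$ is indecomposable, then
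\[
  \age(g)\ge1\quad\text{for every closed point $x$ and every $g\in\Aut(x)\setminus\{1\}$.}
\]
Equivalently, $\pi$ is an isomorphism outside a closed subset of codimension at least two, and $X$ has canonical singularities.
\end{theorem}

The decomposition behind this theorem is attached to a \emph{twisted sector}, that is, a connected component of the inertia stack. The age is constant along a twisted sector.

\begin{theorem}\label{thm:sod}
Let $\XX$ be a connected, smooth, separated DM stack of finite type over $\C$ with a twisted sector of age $a$, where $0<a<1$. Then there are
\begin{itemize}
  \item a smooth closed substack $\iota\colon\WW\to\XX$ of positive codimension, and
  \item nonzero, mutually orthogonal direct summands $\DD(\WW)_{c_1},\dots,\DD(\WW)_{c_m}$ of $\DD(\WW)$, indexed by rational numbers $c_1>\dots>c_m$, with $m\ge\lceil1/a\rceil-1$,
\end{itemize}
such that $\iota_*$ is fully faithful on each $\DD(\WW)_{c_j}$ and there is a semiorthogonal decomposition
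\[
  \DD(\XX)=\bigl\langle\iota_*\DD(\WW)_{c_1},\dots,\iota_*\DD(\WW)_{c_m},\BB\bigr\rangle.
\]
The component $\BB$ contains the pullback of every perfect complex on $X$.
\end{theorem}

The substack $\WW$ and the summands are constructed in Section \ref{sec:stratum}. For linear quotients they have the following concrete description.

\begin{corollary}\label{cor:linear}
Let $G\subset\GL(V)$ be a finite group, and let $g\in G$ have age $a$, where $0<a<1$. Let $N$ be the subgroup generated by the conjugates of $g$.
\begin{itemize}
  \item Theorem \ref{thm:sod} holds for $[V/G]$ with $\WW=[V^N/G]$. Each $\DD(\WW)_{c_j}$ is a direct sum of twisted derived categories $\DD([V^N/H],\alpha)$, with $H\subset G/N$ and $\alpha\in H^2(H,\C^*)$.
  \item Suppose $V^N=0$. Consider the irreducible representations $\rho$ of $G$ on which all eigenvalues of $g$ are of the form $e^{2\pi i\theta}$ with $a\le\theta<1$. The sheaves $\OO_0\ot\rho$, listed so that the mean value of $\theta$ is non-increasing, form a nonempty exceptional collection in $\DD([V/G])$.
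\end{itemize}
\end{corollary}

It also follows that a drop of the Kodaira dimension under a finite quotient is always visible in the equivariant derived category.

\begin{corollary}\label{cor:kodaira}
Let a finite group $G$ act on a smooth projective variety $Y$, and let $Z$ be a resolution of $Y/G$. If $\kappa(Z)\neq\kappa(Y)$, then $\DD([Y/G])$ has a nontrivial semiorthogonal decomposition.
\end{corollary}

\begin{remark}
Theorem \ref{thm:canonical} reduces the analogue of Conjecture \ref{conj:KO} for stacks to the canonical stacks of varieties with canonical quotient singularities. We do not prove nefness for those, and in particular we prove nothing new about Conjecture \ref{conj:KO} for smooth varieties. The converse of Theorem \ref{thm:canonical} is false even for linear quotients, see Example \ref{ex:converse}.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:prelims} fixes notation and proves three standard lemmas. In Section \ref{sec:narrow} we consider, at each point, the subgroup of the stabilizer generated by the given sector. Subgroups generated by elements of age less than one were used by Koll\'ar and Larsen \cite{KL} to study uniruled quotients. The locus $\WW$ where our subgroup is largest turns out to be smooth and closed. The subgroup acts ineffectively on $\WW$, so sheaves on $\WW$ split according to its representations, as in Bergh-Gorchinskiy-Larsen-Lunts \cite{BGLL}.

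The main point is Proposition \ref{prop:slope}, which controls the extensions between these summands in the normal direction. We restrict the eigenvalues of each element of the sector to an arc of the circle, in analogy with the windows of \cite{Kaw-log,BFK,HL}. These elements need not commute, so they do not define a grading. We replace the missing grading by the average of their logarithms. For reflection groups this average is a form of the $c$-function which orders category $\OO$ in \cite{GGOR}. The results of the introduction are deduced in Section \ref{sec:proofs}.

\bigskip

\noindent
{\it Conventions}.
We work over $\C$. A \emph{stack} is a connected, smooth, separated Deligne-Mumford stack of finite type. It need not be proper. Points are closed points. We write $\DD(\XX)$ for the derived category of complexes of $\OO_\XX$-modules with bounded coherent cohomology, and functors between derived categories are derived. Representations are finite dimensional.

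\section{Preliminaries on Stacks and Semiorthogonal Decompositions}
\label{sec:prelims}

\subsection{Admissible subcategories}
\label{sec:admissible}

A full triangulated subcategory of a triangulated category $\TT$ is \emph{admissible} if its inclusion has both adjoints. Let $\mathcal{A}_1,\dots,\mathcal{A}_m$ be admissible subcategories with $\Hom(\mathcal{A}_j,\mathcal{A}_i)=0$ for $j>i$. By \cite{BK}, there is a semiorthogonal decomposition
\[
  \TT=\langle\mathcal{A}_1,\dots,\mathcal{A}_m,\BB\rangle,\qquad
  \BB=\{B\mid\Hom(B,\mathcal{A}_i)=0\text{ for all }i\}.
\]
A decomposition is \emph{nontrivial} if at least two of its components are nonzero.

\subsection{Points and charts}

Let $x$ be a point of a stack $\XX$ and put $G=\Aut(x)$. A representation $\rho$ of $G$ is a sheaf on the residual gerbe $BG$, and we denote its pushforward to $\XX$ by $\OO_{x,\rho}$. For irreducible $\rho$ these are the structure sheaves of the \emph{generalized points} of \cite{LP}.

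After an \'etale base change on the coarse space, $\XX$ becomes a quotient $[U/G]$, where $U$ is a smooth $G$-scheme with a fixed point $u$ lying over $x$ (see \cite[Lemma 2.2.3]{AV} and its proof). The morphism $[U/G]\to\XX$ is \'etale, and it identifies the inertia stack of $[U/G]$ with the pullback of the inertia stack $I\XX$. In particular, it identifies the stabilizer $G_v$ of any $v\in U$ with the automorphism group of its image. These properties survive when $U$ is replaced by an invariant open neighborhood of $u$.

For a subgroup $H\subset G$, the fixed locus $U^H$ is smooth, with tangent space $(T_vU)^H$ at $v$.

\begin{lemma}\label{lem:chart}
After shrinking $U$, the fixed locus $U^H$ is connected for every subgroup $H\subset G$.
\end{lemma}

\begin{proof}
Take the union, over all $H$, of the components of $U^H$ which do not contain $u$. This is a closed $G$-invariant subset not containing $u$, and we remove it. What remains of $U^H$ is a nonempty open subset of the component through $u$, which is irreducible.
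\end{proof}

By a \emph{chart at $x$} we mean a morphism $[U/G]\to\XX$ as above which satisfies the conclusion of Lemma \ref{lem:chart}. In a chart, $U$ itself is connected.

\subsection{Ages}
\label{sec:ages}

Let $E$ be a representation of a finite group and $g$ an element of the group. We denote by $\ell_E(g)$ the unique diagonalizable endomorphism of $E$ with eigenvalues in $[0,1)$ such that $\exp(2\pi i\,\ell_E(g))$ is the action of $g$. We set
\[
  \age_E(g)=\operatorname{tr}\ell_E(g).
\]
For $g\in\Aut(x)$ and $E=T_x\XX$, this is the number $\age(g)$ of the introduction.

The points of $I\XX$ are pairs $(x,g)$ with $g\in\Aut(x)$. A chart and an element $g\in G$ give an \'etale morphism
\begin{equation}\label{eq:inertia}
  U^g\to I\XX,\qquad v\mapsto(v,g),
\end{equation}
and these morphisms cover $I\XX$. As $U^g$ is connected, the image of \eqref{eq:inertia} lies in a single twisted sector, and the eigenbundles of $g$ on $TU|_{U^g}$ have constant ranks. Hence the age is constant on each twisted sector.

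The \emph{Reid-Tai criterion} \cite{Reid,Tai} is the following statement. If a finite group $G\subset\GL(V)$ contains no element whose fixed space is a hyperplane, then $V/G$ has canonical singularities if and only if $\age_V(g)\ge1$ for all $g\ne1$.

\subsection{Two lemmas on sheaves}

Let $\WW$ be a stack, and suppose that for each point $y$ we are given a normal subgroup $N_y\subset\Aut(y)$ and a subset $\Sigma_y\subset\Irr(N_y)$ stable under conjugation by $\Aut(y)$. We call the family $(N_y,\Sigma_y)$ \emph{locally constant} if every point $x$ has a chart $[W/G]$ in which $N_x$ acts trivially on $W$, and $(N_w,\Sigma_w)=(N_x,\Sigma_x)$ for all $w\in W$.

In such a chart, every $\OO_\WW$-module $\FF$ has an isotypic decomposition
\begin{equation}\label{eq:isotypic}
  \FF|_W=\bigoplus_{\xi\in\Irr(N_x)}\xi\ot\FF_\xi,\qquad \FF_\xi=\mathcal{H}om_{N_x}(\xi,\FF|_W).
\end{equation}
We say that $\xi$ \emph{occurs} in $\FF$ if $\FF_\xi\neq0$. Let $\DD(\WW)_\Sigma$ be the full subcategory of complexes in whose cohomology sheaves only members of $\Sigma_x$ occur, for every such chart.

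\begin{lemma}\label{lem:splitting}
Let $(N_y,\Sigma_y)$ be locally constant, and let $\Sigma'_y$ be the complement of $\Sigma_y$ in $\Irr(N_y)$. Then there is a completely orthogonal decomposition
\[
  \DD(\WW)=\DD(\WW)_\Sigma\oplus\DD(\WW)_{\Sigma'}.
\]
If $\Sigma_y\ne\emptyset$ for some $y$, then $\DD(\WW)_\Sigma\ne0$.
\end{lemma}

\begin{proof}
Let $S\to\WW$ be an \'etale morphism from a scheme. The charts show that the groups $N_y$ form an open and closed subgroup scheme $N_S$ of $S\times_\WW I\WW$, finite and \'etale over $S$. Being a group of automorphisms of the object $S\to\WW$, it acts $\OO_S$-linearly on the restriction to $S$ of any $\OO_\WW$-module.

Let $e_y\in\C[N_y]$ be the sum of the primitive central idempotents of the members of $\Sigma_y$. By local constancy, the $e_y$ form a section $e_S$ of the group algebra $\OO_S[N_S]$. Since $\Sigma_y$ is stable under conjugation, these sections are compatible with all morphisms of schemes \'etale over $\WW$. They therefore define an idempotent endomorphism of the identity functor on $\OO_\WW$-modules. In a chart, it is the projection onto the terms of \eqref{eq:isotypic} with $\xi\in\Sigma_x$. Thus the category of $\OO_\WW$-modules is the product of two abelian subcategories, and the first assertion follows.

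Given $\xi\in\Sigma_y$, let $\rho$ be the representation of $\Aut(y)$ induced from $\xi$. Its restriction to $N_y$ is a sum of conjugates of $\xi$. Hence $\OO_{y,\rho}$ is a nonzero object of $\DD(\WW)_\Sigma$.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $\iota\colon\WW\to\XX$ be a closed embedding of stacks with normal bundle $\nu$. The functor $\iota_*\colon\DD(\WW)\to\DD(\XX)$ has both adjoints. For a coherent sheaf $\FF$ on $\WW$,
\[
  \mathcal{H}^{-k}(\iota^*\iota_*\FF)\simeq\FF\ot\Lambda^k\nu^\vee,
\]
and the counit $\iota^*\iota_*\FF\to\FF$ induces an isomorphism on $\mathcal{H}^0$.
\end{lemma}

\begin{proof}
Both stacks are smooth, so $\iota$ is a regular embedding, say of codimension $r$. The adjoints are $\iota^*$ and $\iota^!=\iota^*(-)\ot\det\nu[-r]$. We have $\mathcal{T}or_1^{\OO_\XX}(\OO_\WW,\OO_\WW)=\nu^\vee$, and the multiplication on $\mathcal{T}or$ gives a canonical map
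\[
  \FF\ot\Lambda^k\nu^\vee\to\mathcal{T}or_k^{\OO_\XX}(\FF,\OO_\WW).
\]
Locally $\OO_\WW$ is resolved by a Koszul complex, whose differentials become zero after tensoring with $\FF$. Hence this map is an isomorphism. For $k=0$ it is inverse to the map induced by the counit.
\end{proof}

\section{Narrow Representations and the Deepest Stratum}
\label{sec:narrow}

Throughout this section $a$ is a rational number with $0<a<1$.

\subsection{Averaging logarithms}

Let $N$ be a finite group generated by a nonempty subset $C$ which is stable under conjugation. We call an irreducible representation $\xi$ of $N$ \emph{narrow} if, for every $g\in C$, all eigenvalues of $\ell_\xi(g)$ lie in $[a,1)$. Its \emph{slope} is
\[
  \mu(\xi)=\frac{1}{|C|\dim\xi}\sum_{g\in C}\age_\xi(g).
\]
The trivial representation is not narrow.

\begin{proposition}\label{prop:slope}
Let $E$ be a representation of $N$ such that $E^N=0$ and $\age_E(g)=a$ for all $g\in C$. Let $\xi$ and $\eta$ be narrow, and let $k\ge1$. If
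\[
  \Hom_N(\xi,\Lambda^kE\ot\eta)\ne0,
\]
then $\mu(\xi)>\mu(\eta)$.
\end{proposition}

\begin{proof}
Let $\varphi\colon\xi\to\Lambda^kE\ot\eta$ be a nonzero equivariant map. For an endomorphism $A$ of $E$, write $A^{(k)}$ for the endomorphism of $\Lambda^kE$ given by the Leibniz rule. It depends linearly on $A$. If $A$ is diagonalizable with eigenvalues $\lambda_1,\dots,\lambda_r$, then $A^{(k)}$ is diagonalizable with eigenvalues $\lambda_{i_1}+\dots+\lambda_{i_k}$, where $i_1<\dots<i_k$.

Fix $g\in C$. The eigenvalues of $\ell_E(g)$ are nonnegative and their sum is $a$, so those of $\ell_E(g)^{(k)}$ lie in $[0,a]$. Therefore
\[
  B(g)=\ell_E(g)^{(k)}\ot1+1\ot\ell_\eta(g)
\]
is diagonalizable with eigenvalues in $[a,1+a)$, and $\exp(2\pi iB(g))$ is the action of $g$ on $\Lambda^kE\ot\eta$. The eigenvalues of $\ell_\xi(g)$ also lie in $[a,1+a)$. The function $\theta\mapsto e^{2\pi i\theta}$ is injective on this interval. Hence, for $\theta\in[a,1+a)$, the $\theta$-eigenspaces of $\ell_\xi(g)$ and of $B(g)$ are exactly the $e^{2\pi i\theta}$-eigenspaces of $g$. Since $\varphi$ commutes with $g$, we get
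\begin{equation}\label{eq:log}
  \varphi\circ\ell_\xi(g)=B(g)\circ\varphi.
\end{equation}

For any representation $M$ of $N$, put
\[
  L_M=\frac1{|C|}\sum_{g\in C}\ell_M(g).
\]
We have $h\,\ell_M(g)\,h^{-1}=\ell_M(hgh^{-1})$ for $h\in N$, so $L_M$ commutes with $N$. By Schur's lemma $L_\xi$ and $L_\eta$ are scalars, and taking traces shows that these scalars are $\mu(\xi)$ and $\mu(\eta)$. Averaging \eqref{eq:log} over $C$ gives
\[
  \bigl(\mu(\xi)-\mu(\eta)\bigr)\,\varphi=\bigl(L_E^{(k)}\ot1\bigr)\circ\varphi.
\]
Thus $\mu(\xi)-\mu(\eta)$ is an eigenvalue of $L_E^{(k)}$.

Choose an $N$-invariant Hermitian metric on $E$. Each $\ell_E(g)$ is Hermitian and positive semidefinite, with kernel $E^g$. So $L_E$ is positive semidefinite, with kernel $\bigcap_{g\in C}E^g=E^N=0$. All eigenvalues of $L_E$ are therefore positive. Since $k\ge1$, so are those of $L_E^{(k)}$.
\end{proof}

\subsection{The deepest stratum of a twisted sector}
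\label{sec:stratum}

Let $\CC\subset I\XX$ be a twisted sector of age $a$. For a point $x$ of $\XX$, set
\[
  C_x=\{g\in\Aut(x)\mid(x,g)\in\CC\},\qquad N_x=\langle C_x\rangle\subset\Aut(x).
\]
The set $C_x$ is stable under conjugation, so $N_x$ is a normal subgroup. The orders of the stabilizers are bounded because $\XX$ is of finite type. Let $d$ be the largest value of $|N_x|$. Since $\CC$ is nonempty and $a>0$, we have $d>1$.

\begin{proposition}\label{prop:stratum}
The points $x$ with $|N_x|=d$ are the points of a smooth closed substack, possibly disconnected. If $[U/G]$ is a chart at such a point $x$, then
\begin{itemize}
  \item the preimage of this substack in $U$ is $W=U^{N_x}$;
  \item $C_w=C_x$ and $N_w=N_x$ for all $w\in W$;
  \item the normal space $\nu_x$ satisfies $\nu_x^{N_x}=0$, and $\age_{\nu_x}(g)=a$ for all $g\in C_x$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $[U/G]$ be a chart at an arbitrary point $x$. Let $v\in U$ and $g\in G_v$. Both $(v,g)$ and $(u,g)$ lie in the image of \eqref{eq:inertia}, so they lie in the same twisted sector. This shows that
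\[
  C_v=C_x\cap G_v.
\]
Hence $N_v\subset N_x\cap G_v$. If $v\in U^{N_x}$, then $C_v=C_x$ and $N_v=N_x$. Otherwise $N_v$ is a proper subgroup of $N_x$.

It follows that the locus $\{|N_x|<d\}$ is open. Give its complement the reduced structure. In a chart at one of its points, the preimage of this closed substack is reduced and has the same points as $U^{N_x}$. It is therefore equal to the smooth scheme $U^{N_x}$. This proves smoothness and the first two assertions.

Finally, $T_uU=(T_uU)^{N_x}\oplus\nu_x$ as representations of $N_x$. The second summand has no invariants, and the first contributes nothing to the age.
\end{proof}

Let $\iota\colon\WW\to\XX$ be a connected component of the substack in Proposition \ref{prop:stratum}, and let $\nu$ be its normal bundle. For $y\in\WW$ the set $C_y$ is nonempty, since $d>1$. Its elements have positive age on $\nu_y$, so $\WW$ has positive codimension.

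For a rational number $c$ and a point $y\in\WW$, let $\Sigma_y(c)$ be the set of narrow representations of $N_y$ of slope $c$, taken with respect to $C_y$. Conjugation by $\Aut(y)$ permutes $C_y$, so it preserves $\Sigma_y(c)$. By Proposition \ref{prop:stratum}, the family $(N_y,\Sigma_y(c))$ is locally constant. Lemma \ref{lem:splitting} gives a direct summand
\[
  \DD(\WW)_c:=\DD(\WW)_{\Sigma(c)}\subset\DD(\WW),
\]
and the summands for different values of $c$ are completely orthogonal.

As $\WW$ is connected, the finite set of slopes of narrow representations of $N_y$ does not depend on $y$. We list it as $c_1>\dots>c_m$. Each $\DD(\WW)_{c_j}$ is nonzero by Lemma \ref{lem:splitting}.

\subsection{The summands as twisted sheaves}
\label{sec:twisted}

Let a finite group $G$ act on a smooth variety $W$, and let $N\subset G$ be a normal subgroup acting trivially. We recall from Clifford theory how $G$-equivariant sheaves on $W$ are expressed as twisted sheaves (cf.\ \cite[Theorem 5.5]{BGLL}).

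The group $G$ permutes the terms of \eqref{eq:isotypic}, so the category of equivariant sheaves is a direct sum over the $G$-orbits in $\Irr(N)$. Let $G_\xi$ be the stabilizer of $\xi\in\Irr(N)$. Taking the $\xi$-isotypic part identifies the summand for the orbit of $\xi$ with the category of $\xi$-isotypic $G_\xi$-equivariant sheaves. The inverse functor is induction.

Put $H_\xi=G_\xi/N$. By Schur's lemma, $\xi$ extends to a projective representation of $G_\xi$ whose cocycle is inflated from $H_\xi$. Let $\alpha_\xi$ be the inverse cocycle. Extending the $N$-action on $\xi\ot\FF_\xi$ to a $G_\xi$-equivariant structure is the same as giving an $\alpha_\xi$-twisted $H_\xi$-equivariant structure on $\FF_\xi$. Thus
\begin{equation}\label{eq:clifford}
  \DD([W/G])\simeq\bigoplus_{[\xi]\in\Irr(N)/G}\DD([W/H_\xi],\alpha_\xi).
\end{equation}

\section{Proofs of Theorems \ref{thm:canonical} and \ref{thm:sod}}
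\label{sec:proofs}

We keep the notation of Section \ref{sec:stratum}. Theorem \ref{thm:sod} is proved in the first two subsections, and the remaining statements are then deduced from it.

\subsection{Full faithfulness and semiorthogonality}

Let $c\le c'$, $\FF\in\DD(\WW)_c$ and $\FF'\in\DD(\WW)_{c'}$. We claim that the natural map
\begin{equation}\label{eq:main}
  \Hom_{\DD(\WW)}(\FF,\FF'[i])\to\Hom_{\DD(\XX)}(\iota_*\FF,\iota_*\FF'[i])
\end{equation}
is bijective for all $i\in\Z$.

The cohomology sheaves of $\FF$ lie in $\DD(\WW)_c$. By the five lemma we may therefore assume that $\FF$ is a sheaf. Under adjunction, \eqref{eq:main} becomes composition with the counit $\iota^*\iota_*\FF\to\FF$. By Lemma \ref{lem:koszul}, the cone of the counit is a bounded complex whose cohomology sheaves are $\FF\ot\Lambda^k\nu^\vee$ with $k\ge1$. So it suffices to prove that
\[
  \Hom_{\DD(\WW)}(\FF\ot\Lambda^k\nu^\vee,\FF'[i])=0\qquad\text{for }k\ge1,\ i\in\Z.
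\]
By Lemma \ref{lem:splitting}, this follows if we show that in a chart $[W/G]$ at any point $x\in\WW$, no $\eta\in\Sigma_x(c')$ occurs in $\FF\ot\Lambda^k\nu^\vee$.

The group $N=N_x$ acts trivially on the connected scheme $W$. The isotypic parts of the vector bundle $\Lambda^k\nu^\vee$ have constant rank, so the representations occurring in it are the constituents of its fiber $\Lambda^k\nu_x^\vee$. Suppose that $\eta\in\Sigma_x(c')$ occurs in $\FF\ot\Lambda^k\nu^\vee$. Then $\eta$ is a constituent of $\xi\ot\Lambda^k\nu_x^\vee$ for some $\xi\in\Sigma_x(c)$, which means that
\[
  \Hom_N(\xi,\Lambda^k\nu_x\ot\eta)\ne0.
\]
By Proposition \ref{prop:stratum}, we can apply Proposition \ref{prop:slope} with $E=\nu_x$. It gives $c>c'$, a contradiction. This proves the claim.

Taking $c=c'$ in \eqref{eq:main}, we see that $\iota_*$ is fully faithful on $\DD(\WW)_c$. Its image is admissible: the adjoints are those of Lemma \ref{lem:koszul}, followed by the projection onto $\DD(\WW)_c$. For $c<c'$ the left-hand side of \eqref{eq:main} is zero, so
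\[
  \Hom\bigl(\iota_*\DD(\WW)_{c_j},\iota_*\DD(\WW)_{c_i}\bigr)=0\qquad\text{for }j>i.
\]
By Section \ref{sec:admissible}, we obtain a semiorthogonal decomposition
\[
  \DD(\XX)=\bigl\langle\iota_*\DD(\WW)_{c_1},\dots,\iota_*\DD(\WW)_{c_m},\BB\bigr\rangle.
\]

\subsection{Counting the components}

Fix $y\in\WW$, and let $\delta$ be the character $\det\nu_y$ of $N_y$. Every $g\in C_y$ acts on $\delta^j$ by $e^{2\pi ija}$. If $j\ge1$ and $ja<1$, then $\delta^j$ is narrow of slope $ja$. There are $\lceil1/a\rceil-1$ such integers $j$, and the slopes are distinct. Hence $m\ge\lceil1/a\rceil-1\ge1$.

Now let $\FF\in\DD(\WW)_{c_j}$. \'Etale locally on $X$, the functor $\pi_*$ is the exact functor of $G$-invariants. The trivial representation of $N_x$ is not narrow, so the cohomology sheaves of $\FF$ have no $N_x$-invariants in a chart at $x\in\WW$. Thus $\pi_*\iota_*\FF=0$. For a perfect complex $P$ on $X$ we get
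\[
  \Hom(\pi^*P,\iota_*\FF)=\Hom(P,\pi_*\iota_*\FF)=0,
\]
so $\pi^*P\in\BB$. In particular, $\BB$ contains $\OO_\XX$ and is nonzero. This finishes the proof of Theorem \ref{thm:sod}.\qed

\subsection{Canonical singularities}

We turn to Theorem \ref{thm:canonical}. Suppose that some $g\in\Aut(x)\setminus\{1\}$ has age less than one. If the age is positive, Theorem \ref{thm:sod} applied to the sector of $(x,g)$ gives a nontrivial decomposition.

Assume that the age is zero, so that $g$ acts trivially on $T_x\XX$. For each point $y$, let $K_y$ be the kernel of $\Aut(y)\to\GL(T_y\XX)$. In a chart $[U/G]$, an element $h\in G_v$ acts trivially on $T_vU$ exactly when $U^h$ has the same dimension as $U$, that is, when $U^h=U$. This condition does not depend on $v$. So the groups $K_y$, together with the sets $\Sigma_y$ consisting of the trivial representation, form a locally constant family on $\XX$. Since $K_x\ne1$, both summands in Lemma \ref{lem:splitting} are nonzero, and $\DD(\XX)$ is again decomposable.

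It remains to compare the two formulations in the theorem. A nontrivial element whose fixed locus has codimension at most one has age less than one. So either formulation implies that there are no such elements, which means that $\pi$ is an isomorphism outside codimension two. Granting this, $X$ is \'etale locally isomorphic to $T_x\XX/\Aut(x)$ near $\pi(x)$, and the two formulations agree by the Reid-Tai criterion.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
The twisted sectors of $[V/G]$ correspond to the conjugacy classes of $G$. Let $C$ be the class of $g$. Then $C_v=C\cap G_v$, so $N_v\subset N$, with equality exactly for $v\in V^N$. Hence $\WW=[V^N/G]$, and the first assertion follows from \eqref{eq:clifford}.

If $V^N=0$, then $\WW=BG$, and the irreducible representations of $G$ are mutually orthogonal exceptional objects of $\DD(\WW)$. Let $\rho$ be as in the statement. All conjugates of $g$ have the same eigenvalues on $\rho$, so the constituents of $\rho|_N$ are narrow. They are conjugate under $G$ and thus have a common slope, which must be $\age_\rho(g)/\dim\rho$. So $\rho$ lies in the summand of $\DD(\WW)$ indexed by this number, and Theorem \ref{thm:sod} shows that the collection is exceptional. It contains $\OO_0\ot\det V$.
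\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kodaira}]
Suppose that $\DD([Y/G])$ is indecomposable, and put $X=Y/G$. By Theorem \ref{thm:canonical}, the quotient map $q\colon Y\to X$ is \'etale in codimension one, so $K_Y=q^*K_X$. The Iitaka dimension is preserved by finite surjective pullback, so $\kappa(Y)=\kappa(X,K_X)$. The same theorem shows that $X$ has canonical singularities, whence $\kappa(X,K_X)=\kappa(Z)$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\zeta=e^{2\pi i/r}$, and let $G$ be generated by an element $g=\operatorname{diag}(\zeta^{b_1},\dots,\zeta^{b_n})$ of order $r$, where $b_i\ge1$ and $b=\sum b_i<r$. The narrow characters are $g\mapsto\zeta^j$ with $b\le j<r$. Corollary \ref{cor:linear} gives $r-b$ exceptional objects. This is the number split off by the weighted blow-up of the origin in \cite{Kaw-log,BFK}.
\end{example}

\begin{example}
Let $G\subset\GL_2(\C)$ be the complex reflection group $G_4\simeq\mathrm{SL}_2(\mathbb{F}_3)$, acting on $V=\C^2$. It is generated by the conjugates of a reflection $g$ with eigenvalues $1$ and $e^{2\pi i/3}$. The narrow representations are $\det^2$, $V\ot\det$ and $\det$, of slopes $2/3$, $1/2$ and $1/3$. So
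\[
  \OO_0\ot{\det}^2,\quad\OO_0\ot V\ot\det,\quad\OO_0\ot\det
\]
is an exceptional collection. Here the elements of the sector do not commute, and they do not act by scalars on the middle representation.
\end{example}

\begin{example}
Let
\[
  A=\Bigl\{(x_0,\dots,x_7)\in(\Z/5)^8\ \Big|\ \sum_j2^jx_j=0\Bigr\}
\]
act diagonally on $\C^8$ with eigenvalues $e^{2\pi ix_j/5}$. The cyclic shift of the coordinates normalizes $A$, and we put $G=A\rtimes\Z/8$. This group contains no reflections. Its nontrivial central elements are scalars of age at least $8/5$, so no central element is available for variation of GIT. The element $g=(1,0,1,0,0,0,0,0)$ has age $2/5$, and its conjugates have no common nonzero fixed vector. Hence $(\OO_0\ot\det^2,\OO_0\ot\det)$ is an exceptional pair on $[\C^8/G]$.
\end{example}

\begin{example}\label{ex:converse}
Let $G=\Z/9$ act on $V=\C^3$ with weights $(1,4,7)$. The nontrivial elements have ages $1$, $4/3$, $5/3$ and $2$, so $V/G$ is canonical. No nonempty subset of the weights has sum divisible by $9$. Hence
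\[
  \Ext^k(\OO_0,\OO_0)=(\Lambda^kV)^G=0\qquad\text{for }k\ge1,
\]
and $\OO_0$ is an exceptional object with proper support on $[V/G]$. Thus $\DD([V/G])$ is decomposable although all ages are at least one.
\end{example}

\end{document}
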